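\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Eb{{\mathbb E}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Pc{{\mathcal P}}
\newcommand\eps{\epsilon}
\newcommand\Reals{{\mathbf R}}

\begin{document}

\title[Random Vandermonde matrices]{A short proof of asymptotic R-diagonality for random Vandermonde matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Normalized square Vandermonde matrices whose nodes are independent and uniform on the unit circle were shown by Boedihardjo and Dykema to converge in $*$-moments to a $C[0,1]$-valued R-diagonal element.
A short, self-contained proof of their theorem is given.
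It rests on the observation that the indices contributing to a $*$-moment lie in subspaces that are isotropic for a single skew-symmetric form.
The convergence is obtained uniformly for the expected diagonal entries, and not only for the expected trace.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta_1,\ldots,\zeta_N$ be chosen independently and uniformly from the unit circle, and let
$X_N=N^{-1/2}(\zeta_i^j)_{i,j=1}^N$ be the resulting normalized Vandermonde matrix.
In~\cite{RD}, Ryan and Debbah express the limiting moments of $X_N^*X_N$ through volumes of polytopes, and in~\cite{TW}, Tucci and Whiting prove that these moments determine a measure, whose support is unbounded.
Arbitrary words in $X_N$ and $X_N^*$ are treated by Boedihardjo and Dykema in~\cite{BD}.
Their main theorem identifies every limit
\[
\lim_{N\to\infty}\Eb\circ\tr\big(D_N(b_1)X_N^{\eps(1)}\cdots D_N(b_n)X_N^{\eps(n)}\big),
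\qquad b_k\in C[0,1],\quad \eps(k)\in\{1,*\},
\]
where $D_N(b)=\diag(b(\frac1N),\ldots,b(\frac NN))$, as a $*$-moment of an explicit element that is R-diagonal over $C[0,1]$.
That result motivated the work of Au, C\'ebron, Dahlqvist, Gabriel and Male~\cite{ACDGM} on freeness over the diagonal, but we know of no proof of it other than the original one.

In this paper, we give a simpler proof.
It uses only linear algebra and dominated convergence, and it shows more: the expected diagonal of each word converges uniformly to the corresponding $C[0,1]$-valued moment.

R-diagonality is due to Nica and Speicher~\cite{NS} in the scalar case and to \'Sniady and Speicher~\cite{SS} in the algebra-valued case.
We use the formulation of~\cite{BD} and~\cite{BD2}.
Let $B$ be a unital $*$-subalgebra of a $*$-algebra $A$, and let $\Ec:A\to B$ be a linear, self-adjoint, $B$-bimodular map that fixes $B$ pointwise.

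\begin{defi}
Given $\eps\in\{1,*\}^n$, cut $\{1,\ldots,n\}$ between $k$ and $k+1$ whenever $\eps(k)=\eps(k+1)$.
We call the resulting intervals the {\em runs} of $\eps$.
They form the {\em maximal alternating interval partition} $\sigma(\eps)$.
\end{defi}

For instance, the runs of $(1,1,*,*)$ are $\{1\}$, $\{2,3\}$ and $\{4\}$.

\begin{defi}\label{def:rdiag}
We call $X\in A$ {\em $B$-valued R-diagonal} if the following two conditions hold for all $n\ge1$, $\eps\in\{1,*\}^n$ and $b_1,\ldots,b_n\in B$, where $w_I=\prod_{k\in I}b_kX^{\eps(k)}$.
First, $\Ec(w_I)=0$ for each run $I$ of odd length.
Second,
\begin{equation}\label{eq:rdiag}
\Ec\bigg(\prod_{I\in\sigma(\eps)}\big(w_I-\Ec(w_I)\big)\bigg)=0.
\end{equation}
Here and below, noncommuting factors are multiplied with indices increasing from left to right.
\end{defi}

We keep the outline of~\cite{BD}: compute the alternating moments, prove an approximate form of~\eqref{eq:rdiag} for $X_N$, and conclude by induction.
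From there we also take the ideas of sorting terms by their equal row indices, of bounding the number of terms by means of a dimension, and of looking for a run that shares no $\zeta_i$ with the others.

The difficult step is the second one, which is Proposition~3.1 of~\cite{BD} and is reached there through twenty-six lemmas.
These comprise rank estimates involving joins of partitions, a case analysis of the runs, bounds on off-diagonal entries, and H\"older inequalities for Schatten norms.
Two observations replace them.
The first is that the linear equations satisfied by the indices of a nonvanishing term force the area form $\sum_k(x_{k-1}y_k-x_ky_{k-1})$ to vanish on their solution space, whatever $\eps$ may be.
This gives the dimension bound at once, and the case of equality produces the isolated run.
The second is that subtracting the expected diagonal from a run merely deletes some terms from its expansion, so that no analytic estimates are needed to handle the centering.

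\smallskip\noindent
{\bf Contents:}
Section~\ref{sec:alt} computes the alternating moments of even length.
Section~\ref{sec:Rdiag} contains the isotropy argument and ends with the main result, Theorem~\ref{thm:main}.

\smallskip\noindent
{\bf Notation:}
We put $[n]=\{1,\ldots,n\}$ and write $\Pc(n)$ for the set of partitions of $[n]$.
The relation of lying in one block of $\pi$ is written $\stackrel\pi\sim$, and $\ker i$ is the partition of the domain of a function $i$ into level sets.
We write $\tr$ for the normalized trace, $\|\cdot\|$ for the operator norm, and $\tau(b)=\int_0^1b(t)\,dt$.

For a random $N\times N$ matrix $W$, the expectation of its diagonal part is denoted $\Ec_N(W)$.
The map $\Ec_N$ is bimodular over deterministic diagonal matrices.
The letter $d$ always stands for such a matrix, regarded as a function on $[N]$, with its dependence on $N$ suppressed.
For $b\in C[0,1]$, we write
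\[
d\to b\qquad\text{if}\qquad\lim_{N\to\infty}\|d-D_N(b)\|=0.
\]
This convergence respects sums and products, and it implies that $\|d\|$ is bounded and that $\tr(d)\to\tau(b)$.

\section{Alternating $C[0,1]$-valued $*$-moments}
\label{sec:alt}

The result of this section, Proposition~\ref{prop:alt}, is a version of Proposition~2.2 of~\cite{BD}.
Its proof is a condensed form of the Riemann sum computation found in~\cite{RD} and~\cite{BD}.
The only probabilistic fact used, here or later, is that for integers $m_1,\ldots,m_N$,
\begin{equation}\label{eq:haar}
\Eb(\zeta_1^{m_1}\cdots\zeta_N^{m_N})=
\begin{cases}1,&m_1=\cdots=m_N=0,\\0,&\text{otherwise.}\end{cases}
\end{equation}

We first recall the functions that describe the limit.
For $\pi\in\Pc(m)$, write $S_\pi(q)$ for the block containing $q$, and put
\[
J_\pi=\{q\in[m]:q<\max S_\pi(q)\},\qquad I_\pi(p)=\{q\in[m]:q\le p<\max S_\pi(q)\}.
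\]
Then $|J_\pi|=m-|\pi|$ and $I_\pi(p)\subseteq J_\pi$.
For $g_1,\ldots,g_m\in C[0,1]$, extended by zero to $\Reals$, and for $t\in[0,1]$, let
\begin{align}
\Gamma_\pi(g_1,\ldots,g_m)&=\prod_{p\in S_\pi(1)}g_p\prod_{S\in\pi\setminus\{S_\pi(1)\}}\tau\Big(\prod_{p\in S}g_p\Big),\label{eq:Gamma}\\
\Lambda_\pi(g_1,\ldots,g_{m-1})(t)&=\int_{\Reals^{J_\pi}}\prod_{p=1}^{m-1}g_p\Big(t+\sum_{q\in I_\pi(p)}t_q\Big)\,d\lambda\big((t_q)_{q\in J_\pi}\big).\label{eq:Lambda}
\end{align}
Here $\lambda$ is Lebesgue measure, there is no integration if $J_\pi=\emptyset$, and empty products equal $1$.
(In~\cite{BD} the arguments of the $g_p$ are confined to $(0,1]$.
This gives the same value for $t>0$, and we will see that at $t=0$ formula~\eqref{eq:Lambda} gives the value required by continuity.)

These functions have discrete counterparts.
Let $K_\pi(a)$ be the set of all $j=(j_0,\ldots,j_m)\in[N]^{m+1}$ such that
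\[
j_0=j_m=a\qquad\text{and}\qquad\sum_{p\in S}(j_p-j_{p-1})=0\quad\text{for all }S\in\pi.
\]
Define diagonal matrices by
\begin{align*}
G_\pi(d_1,\ldots,d_m)(a)&=N^{1-|\pi|}\sum_{\substack{i\in[N]^m\\ \ker i=\pi,\ i_1=a}}\;\prod_{p=1}^md_p(i_p),\\
L_\pi(d_1,\ldots,d_{m-1})(a)&=N^{|\pi|-m}\sum_{j\in K_\pi(a)}\;\prod_{p=1}^{m-1}d_p(j_p).
\end{align*}

\begin{lemma}\label{lem:riemann}
Suppose $d_p\to g_p$ for all $p\in[m]$.
Then the function~\eqref{eq:Lambda} is continuous, and
\[
G_\pi(d_1,\ldots,d_m)\to\Gamma_\pi(g_1,\ldots,g_m),\qquad
L_\pi(d_1,\ldots,d_{m-1})\to\Lambda_\pi(g_1,\ldots,g_{m-1}).
\]
\end{lemma}
\begin{proof}
The sum defining $G_\pi$ assigns distinct values to the blocks of $\pi$, the value on $S_\pi(1)$ being $a$.
Allowing the values to coincide changes $G_\pi$ by $O(1/N)$ in norm and turns it into the right side of~\eqref{eq:Gamma}, with $d_p$ and $\tr$ in place of $g_p$ and $\tau$.
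This gives the first limit.

In $K_\pi(a)$, the equation for a block $S$ just prescribes the increment $j_p-j_{p-1}$ at $p=\max S$ in terms of the other increments in $S$.
So we may sum over the integers $u_q=j_q-j_{q-1}$, $q\in J_\pi$.
The increments belonging to a block contained in $[p]$ cancel, whence $j_p=a+\sum_{q\in I_\pi(p)}u_q$.
Extending each $d_p$ by zero outside $[N]$ and writing $u_q=\lfloor Nt_q\rfloor$, we obtain
\begin{equation}\label{eq:Lint}
L_\pi(d_1,\ldots,d_{m-1})(a)=\int_{\Reals^{J_\pi}}\prod_{p=1}^{m-1}d_p\Big(a+\sum_{q\in I_\pi(p)}\lfloor Nt_q\rfloor\Big)\,d\lambda.
\end{equation}
The integrands in~\eqref{eq:Lambda} and~\eqref{eq:Lint} are uniformly bounded.
They vanish outside $[-1,1]^{J_\pi}$, because $I_\pi(q)=I_\pi(q-1)\cup\{q\}$ for $q\in J_\pi$.

Suppose $a_N\in[N]$ and $a_N/N\to t$ along some subsequence.
For $a=a_N$, the $p$-th factor in~\eqref{eq:Lint} tends to the $p$-th factor in~\eqref{eq:Lambda}, except possibly when $I_\pi(p)\ne\emptyset$ and $t+\sum_{q\in I_\pi(p)}t_q\in\{0,1\}$.
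The exceptional set is null, so~\eqref{eq:Lint} tends to~\eqref{eq:Lambda} by dominated convergence.
The same argument, applied to~\eqref{eq:Lambda} along a convergent sequence in $[0,1]$, shows that $\Lambda_\pi$ is continuous.
Thus $L_\pi(a_N)-\Lambda_\pi(a_N/N)\to0$ along every subsequence on which $a_N/N$ converges.
Since $[0,1]$ is compact, the second limit follows.
\end{proof}

\begin{prop}\label{prop:alt}
Suppose $d_k\to b_k$ for all $k\in[2m]$.
Then
\begin{multline}\label{eq:alt1}
\Ec_N(d_1X_N^*d_2X_N\cdots d_{2m-1}X_N^*d_{2m}X_N)\\
\to\sum_{\pi\in\Pc(m)}b_1\Lambda_\pi(b_3,b_5,\ldots,b_{2m-1})\,\tau\big(\Gamma_\pi(b_2,b_4,\ldots,b_{2m})\big)
\end{multline}
and
\begin{multline}\label{eq:alt2}
\Ec_N(d_1X_Nd_2X_N^*\cdots d_{2m-1}X_Nd_{2m}X_N^*)\\
\to\sum_{\pi\in\Pc(m)}\Gamma_\pi(b_1,b_3,\ldots,b_{2m-1})\,\tau\big(\Lambda_\pi(b_2,b_4,\ldots,b_{2m-2})b_{2m}\big).
\end{multline}
\end{prop}
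\begin{proof}
Expand the $(a,a)$ entry of either product.
In order of appearance, call the row indices of $X_N$ that occur $i_1,\ldots,i_m$.
Call the column indices $a=j_0,j_1,\ldots,j_m=a$ in the first case.
In the second case, where $i_1=a$, call them $j_1,\ldots,j_m$ and put $j_0=j_m$.
In both cases the entries of $X_N$ and $X_N^*$ contribute the factor
\[
N^{-m}\prod_{p=1}^m\zeta_{i_p}^{\,j_p-j_{p-1}}.
\]
By~\eqref{eq:haar}, its expectation is $N^{-m}$ if $j\in K_{\ker i}(j_0)$, and is zero otherwise.
Sorting the terms by $\pi=\ker i$, we find that the left sides of~\eqref{eq:alt1} and~\eqref{eq:alt2} are, respectively,
\begin{gather*}
\sum_{\pi\in\Pc(m)}d_1L_\pi(d_3,d_5,\ldots,d_{2m-1})\,\tr\big(G_\pi(d_2,d_4,\ldots,d_{2m})\big),\\
\sum_{\pi\in\Pc(m)}G_\pi(d_1,d_3,\ldots,d_{2m-1})\,\tr\big(L_\pi(d_2,d_4,\ldots,d_{2m-2})d_{2m}\big).
\end{gather*}
Now apply Lemma~\ref{lem:riemann}.
\end{proof}

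\section{R-diagonality over $C[0,1]$}
\label{sec:Rdiag}

Besides Proposition~\ref{prop:alt}, the main theorem requires the following estimate, according to which $X_N$ satisfies both conditions of Definition~\ref{def:rdiag} up to an error of order $N^{-1/2}$.

\begin{prop}\label{prop:centered}
Let $\eps\in\{1,*\}^n$, let $d_1,\ldots,d_n$ be deterministic diagonal matrices, and put $W_I=\prod_{k\in I}d_kX_N^{\eps(k)}$ for each interval $I\subseteq[n]$.
Then
\begin{equation}\label{eq:centered}
\bigg\|\Ec_N\bigg(\prod_{I\in\sigma(\eps)}\big(W_I-\Ec_N(W_I)\big)\bigg)\bigg\|
\le\frac{|\Pc(n)|}{\sqrt N}\prod_{k=1}^n\|d_k\|.
\end{equation}
If $n$ is odd, then $\|\Ec_N(W_{[n]})\|$ satisfies the same bound.
\end{prop}

The proof needs two lemmas of linear algebra.
Fix $\eps$, and for $x=(x_0,\ldots,x_n)\in\Reals^{n+1}$ and $k\in[n]$ put
\[
\big(r(k),c_k(x)\big)=
\begin{cases}
(k-1,\;x_k),&\eps(k)=1,\\
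(k,\;-x_{k-1}),&\eps(k)=*.
\end{cases}
\]
This notation is chosen so that, when $x\in[N]^{n+1}$,
\begin{equation}\label{eq:entry}
\big(X_N^{\eps(k)}\big)_{x_{k-1},x_k}=N^{-1/2}\,\zeta_{x_{r(k)}}^{\,c_k(x)}.
\end{equation}
Let $H=\{x\in\Reals^{n+1}:x_0=x_n\}$, which has dimension $n$.
For $\pi\in\Pc(n)$, let $V_\pi$ be the subspace of those $x\in H$ such that, for every $S\in\pi$,
\begin{equation}\label{eq:V}
x_{r(k)}\text{ is the same for all }k\in S\qquad\text{and}\qquad\sum_{k\in S}c_k(x)=0.
\end{equation}
Reading subscripts modulo $n$, define a skew-symmetric bilinear form on $H$ by
\begin{equation}\label{eq:omega}
\omega(x,y)=\sum_{k=1}^n(x_{k-1}y_k-x_ky_{k-1})=\sum_{k=1}^n(x_{k-1}-x_{k+1})y_k,
\end{equation}
and let $V_\pi^\perp=\{y\in H:\omega(x,y)=0\text{ for all }x\in V_\pi\}$.

\begin{lemma}\label{lem:isotropic}
If $I$ is a union of blocks of $\pi$, then
\begin{equation}\label{eq:area}
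\sum_{k\in I}(x_{k-1}y_k-x_ky_{k-1})=0\qquad(x,y\in V_\pi).
\end{equation}
Moreover, $2\dim V_\pi\le n+2$.
If equality holds, then $n$ is even, $V_\pi=V_\pi^\perp$, and $V_\pi$ contains $(1,1,\ldots,1)$ and $(1,0,1,\ldots,0,1)$.
\end{lemma}
\begin{proof}
For either value of $\eps(k)$,
\[
x_{k-1}y_k-x_ky_{k-1}=x_{r(k)}c_k(y)-y_{r(k)}c_k(x).
\]
By~\eqref{eq:V}, the right side sums to zero over each block of $\pi$.
This proves~\eqref{eq:area}, and taking $I=[n]$ gives $V_\pi\subseteq V_\pi^\perp$.

By~\eqref{eq:omega}, the kernel $R$ of the map $x\mapsto\omega(x,\cdot)$ consists of those $x\in H$ with $x_{k-1}=x_{k+1}$ for all $k$, so $\dim R\le2$.
Therefore
\[
2\dim V_\pi\le\dim V_\pi+\dim V_\pi^\perp=n+\dim(V_\pi\cap R)\le n+2.
\]
If equality holds, then $n$ is even and $V_\pi=V_\pi^\perp\supseteq R$, and both of the stated vectors belong to $R$.
\end{proof}

\begin{lemma}\label{lem:run}
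If $2\dim V_\pi=n+2$, then some run $I=\{p+1,\ldots,q\}$ is a union of blocks of $\pi$, and $x_p=x_q$ for all $x\in V_\pi$.
\end{lemma}

For example, take $\eps=(1,1,*,*)$ and $\pi=\{\{1,4\},\{2,3\}\}$.
The values of $r$ are $0,1,3,4$ and those of $c_k(x)$ are $x_1,x_2,-x_2,-x_3$.
So $V_\pi=\{x\in H:x_1=x_3\}$ has dimension $3$, and the lemma holds with $I=\{2,3\}$.

\begin{proof}[Proof of Lemma~\ref{lem:run}]
It suffices to find a run that is a union of blocks, since~\eqref{eq:area} with $y=(1,\ldots,1)$ then reads $x_p-x_q=0$.
If every block of $\pi$ lies within a run, then any run will do.
Otherwise, choose $k<l$ in different runs with $k\stackrel\pi\sim l$ and with $l-k$ as small as possible.
We will show that the run $I$ immediately following the run of $k$ is a union of blocks.

The difference $r(j+1)-r(j)$ equals $1$ if $\eps(j)=\eps(j+1)$, and equals $0$ or $2$ otherwise.
Thus $r$ is nondecreasing, and its parity changes exactly on passing from one run to the next.
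Since $(1,0,1,\ldots,0,1)\in V_\pi$, condition~\eqref{eq:V} shows that $r(k)$ and $r(l)$ have the same parity.
Hence $l\notin I$, so $I$ lies strictly between $k$ and $l$, and $r$ maps $I$ into
\[
T=\{r(k)+1,\,r(k)+3,\,\ldots,\,r(l)-1\}\subseteq[n-1].
\]
Let $z\in H$ be the indicator vector of $T$.
For every $x\in V_\pi$, the last sum in~\eqref{eq:omega} telescopes to give
\[
\omega(x,z)=x_{r(k)}-x_{r(l)}=0.
\]
So $z\in V_\pi^\perp=V_\pi$.

Now let $j\in I$ and $j'\stackrel\pi\sim j$.
By~\eqref{eq:V}, we have $z_{r(j')}=z_{r(j)}=1$, so $r(k)<r(j')<r(l)$, and therefore $k<j'<l$.
Thus $|j-j'|<l-k$, and minimality forces $j'\in I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:centered}]
Let $I=\{p+1,\ldots,q\}$ be an interval.
By~\eqref{eq:entry}, the $(u,v)$ entry of $W_I$ is the sum, over all $x_p,\ldots,x_q\in[N]$ with $x_p=u$ and $x_q=v$, of
\[
N^{-|I|/2}\,h_I(x)\prod_{k\in I}d_k(x_{k-1}),\qquad\text{where}\quad h_I(x)=\prod_{k\in I}\zeta_{x_{r(k)}}^{\,c_k(x)}.
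\]
Say that $x$ is {\em balanced on $I$} if $x_p=x_q$ and every $\zeta_i$ has total exponent zero in $h_I(x)$.
By~\eqref{eq:haar}, the entries of $\Ec_N(W_I)$ consist of exactly the balanced terms, and so those of $W_I-\Ec_N(W_I)$ consist of exactly the remaining terms.
Multiplying over the runs and using~\eqref{eq:haar} again, we see that the $(a,a)$ entry of the diagonal matrix in~\eqref{eq:centered} is
\begin{equation}\label{eq:sum}
N^{-n/2}\sum_x\;\prod_{k=1}^nd_k(x_{k-1}),
\end{equation}
where the sum is over all $x\in[N]^{n+1}$ with $x_0=a$ that are balanced on $[n]$ but on no run.

Take such an $x$ and let $\pi=\ker(k\mapsto x_{r(k)})\in\Pc(n)$.
Since $x$ is balanced on $[n]$, it belongs to $V_\pi$.
If $2\dim V_\pi=n+2$, then $x$ would be balanced on the run supplied by Lemma~\ref{lem:run}.
So Lemma~\ref{lem:isotropic} gives
\begin{equation}\label{eq:small}
2\dim V_\pi\le n+1.
\end{equation}
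For any $\pi$ satisfying~\eqref{eq:small}, the set $\{x\in V_\pi:x_0=a\}$ is empty or, as $a\ne0$, is an affine space of dimension $s\le(n-1)/2$.
The points of such a space are determined by a suitable choice of $s$ coordinates, so at most $N^{(n-1)/2}$ of them lie in $[N]^{n+1}$.
Hence the sum in~\eqref{eq:sum} has at most $|\Pc(n)|N^{(n-1)/2}$ terms, which proves~\eqref{eq:centered}.

The $(a,a)$ entry of $\Ec_N(W_{[n]})$ is also given by~\eqref{eq:sum}, but with no condition on the runs.
When $n$ is odd, Lemma~\ref{lem:isotropic} gives~\eqref{eq:small} for every $\pi$, and the same count applies.
\end{proof}

We can now deduce the main result, whose final assertion is Theorem~3.28 of~\cite{BD}.
We write $B\langle X,X^*\rangle$ for the unital $*$-algebra freely generated by $B$ and an indeterminate $X$.

\begin{thm}\label{thm:main}
Let $B=C[0,1]$.
Let $\Ec:B\langle X,X^*\rangle\to B$ be the linear, self-adjoint, $B$-bimodular map, fixing $B$ pointwise, for which $X$ is $B$-valued R-diagonal and for which
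\[
\Ec(b_1X^*b_2X\cdots b_{2m-1}X^*b_{2m}X)\quad\text{and}\quad\Ec(b_1Xb_2X^*\cdots b_{2m-1}Xb_{2m}X^*)
\]
are the right sides of~\eqref{eq:alt1} and~\eqref{eq:alt2}, respectively.
Let $n\ge1$, $\eps\in\{1,*\}^n$ and $b_1,\ldots,b_n\in B$.
If $d_k\to b_k$ for all $k\in[n]$, then
\begin{equation}\label{eq:main}
\Ec_N\big(d_1X_N^{\eps(1)}\cdots d_nX_N^{\eps(n)}\big)\to\Ec\big(b_1X^{\eps(1)}\cdots b_nX^{\eps(n)}\big).
\end{equation}
In particular,
\[
\lim_{N\to\infty}\Eb\circ\tr\big(D_N(b_1)X_N^{\eps(1)}\cdots D_N(b_n)X_N^{\eps(n)}\big)
=\tau\circ\Ec\big(b_1X^{\eps(1)}\cdots b_nX^{\eps(n)}\big).
\]
\end{thm}
\begin{proof}
Let $w_I$ and $W_I$ be as in Definition~\ref{def:rdiag} and Proposition~\ref{prop:centered}.
For every run $I$,
\begin{equation}\label{eq:runs}
\Ec_N(W_I)\to\Ec(w_I).
\end{equation}
Indeed, if $|I|$ is even, this is Proposition~\ref{prop:alt}.
If $|I|$ is odd, then $\Ec(w_I)=0$, and we apply the last assertion of Proposition~\ref{prop:centered} to the word $W_I$.

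We prove~\eqref{eq:main} by induction on $n$, the case $n=1$ being contained in~\eqref{eq:runs}.
By Proposition~\ref{prop:centered} and~\eqref{eq:rdiag},
\[
\Ec_N\bigg(\prod_{I\in\sigma(\eps)}\big(W_I-\Ec_N(W_I)\big)\bigg)\to0=\Ec\bigg(\prod_{I\in\sigma(\eps)}\big(w_I-\Ec(w_I)\big)\bigg).
\]
Multiply out both products, and consider a term on the left in which at least one $W_I$ has been replaced by $-\Ec_N(W_I)$.
Merge adjacent diagonal factors, and move any final diagonal factor outside $\Ec_N$.
What remains inside is a word, possibly empty, with fewer than $n$ letters $X_N$ or $X_N^*$, and all of the diagonal factors converge, by~\eqref{eq:runs}.
By the induction hypothesis, this term converges to the corresponding term on the right.
Only one term is left on each side, and subtraction gives $\Ec_N(W_{[n]})\to\Ec(w_{[n]})$, which is~\eqref{eq:main}.

For the final assertion, take $d_k=D_N(b_k)$ and apply $\tr$, noting that $\tr\circ\Ec_N=\Eb\circ\tr$.
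\end{proof}

\begin{thebibliography}{9}

\bibitem{ACDGM}
B.~Au, G.~C\'ebron, A.~Dahlqvist, F.~Gabriel and C.~Male,
{\em Freeness over the diagonal for large random matrices},
Ann. Probab. {\bf 49} (2021), 157--179; arXiv:1805.07045.

\bibitem{BD}
M.~Boedihardjo and K.~Dykema,
{\em Asymptotic $*$-moments of some random Vandermonde matrices},
Adv. Math. {\bf 318} (2017), 1--45; arXiv:1602.02815.
(Statement numbers refer to the version dated July 21, 2017.)

\bibitem{BD2}
M.~Boedihardjo and K.~Dykema,
{\em On algebra-valued R-diagonal elements},
Houston J. Math. {\bf 44} (2018), 209--252; arXiv:1512.06321.

\bibitem{NS}
A.~Nica and R.~Speicher,
{\em R-diagonal pairs---a common approach to Haar unitaries and circular elements},
Fields Inst. Commun. {\bf 12}, Amer. Math. Soc., 1997, 149--188.

\bibitem{RD}
\O.~Ryan and M.~Debbah,
{\em Asymptotic behavior of random Vandermonde matrices with entries on the unit circle},
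IEEE Trans. Inform. Theory {\bf 55} (2009), 3115--3147; arXiv:0802.3570.

\bibitem{SS}
P.~\'Sniady and R.~Speicher,
{\em Continuous family of invariant subspaces for R-diagonal operators},
Invent. Math. {\bf 146} (2001), 329--363.

\bibitem{TW}
G.~H.~Tucci and P.~A.~Whiting,
{\em Eigenvalue results for large scale random Vandermonde matrices with unit complex entries},
IEEE Trans. Inform. Theory {\bf 57} (2011), 3938--3954; arXiv:1010.0624.

\end{thebibliography}

\end{document}
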